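\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[text={6.5in,9.5in}, centering, letterpaper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{introprob}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\lk}{lk}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathcal{C}}
\newcommand\CQ{\mathcal{C}_{\mathbb{Q}}}
\newcommand\CT{\widetilde{\mathcal{C}}}
\newcommand\CTQ{\widetilde{\mathcal{C}}_{\mathbb{Q}}}
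\newcommand\ACQ{\widetilde{\mathcal{AC}}_{\mathbb{Q}}}
\newcommand\W{\mathcal{W}}
\newcommand\N{\mathcal{N}}
\newcommand\B{\mathcal{B}}
\newcommand\rr{\mathfrak{r}}
\newcommand\ff{\mathfrak{f}}
\newcommand\esum{\mathbin{\widetilde{\#}}}

\title{Torsion in the equivariant $\mathbb{Q}$-concordance group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the equivariant $\Q$-concordance group of strongly invertible knots has torsion. In fact, it has a direct factor isomorphic to $(\Z/2\Z)^\infty$, generated by ribbon knots. This settles the equivariant version of the question whether rational concordance of knots in $S^3$ has torsion. For the construction, we use logarithmic transformations to show that the double of a positive amphichiral knot has order at most two. For the obstruction, we define an equivariant algebraic $\Q$-concordance group and show that it is isomorphic to $\Z^\infty\oplus(\Z/2\Z)^\infty\oplus(\Z/4\Z)^\infty$. We also find knots that are both slice and equivariant $\Q$-slice and have arbitrarily large equivariant $4$-genus. The last two results answer questions of Di Prisa and \c{S}avk.
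\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For an oriented knot $K\subset S^3$, write $r(K)$ for its reverse and $\overline{K}$ for its mirror image. The knot is \emph{negative amphichiral} if it is isotopic to $r(\overline K)$, and \emph{positive amphichiral} if it is isotopic to $\overline K$. It is \emph{$\Q$-slice} if it bounds a smooth disk in a $\Q$-homology $4$-ball. The quotient of the concordance group $\C$ by the $\Q$-slice knots is the \emph{$\Q$-concordance group} $\CQ$.

All the known torsion in $\C$ comes from negative amphichiral knots, and Gordon \cite{Gor78} asked whether they account for every element of order two. None of this torsion survives in $\CQ$. Kawauchi \cite{Kaw09} showed that strongly negative amphichiral knots are $\Q$-slice, and Di Prisa, Lee, and \c{S}avk \cite{DPLS26} extended his result to all negative amphichiral knots. The algebraic counterpart of $\CQ$ has plenty of torsion, by the work of Cha \cite{Cha07}, but Lee \cite{Lee24} proved that infinitely many of the resulting candidates have infinite order. Whether $\CQ$ has an element of order two is a basic open question, see \cite[Question~2]{Lee24} and \cite[Question~4]{DPLS26}.

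A \emph{strongly invertible knot} $(K,\rho)$ is a knot together with an orientation-preserving involution of $S^3$ which carries $K$ to $r(K)$. Sakuma \cite{Sak86} organized these knots into the \emph{equivariant concordance group} $\CT$, and Di Prisa and \c{S}avk \cite{DPS24} introduced its rational quotient, the \emph{equivariant $\Q$-concordance group} $\CTQ$. We write $\Psi:\CT\to\CTQ$ for the quotient map and $\ff_\Q:\CTQ\to\CQ$ for the map which forgets the involution. The torsion question has been in the same state for $\CTQ$ as for $\CQ$. Doubles of negative amphichiral knots give torsion in $\CT$, but they lie in $\Ker(\Psi)$. In \cite[Theorem~D]{DPS24}, a subgroup of $\Ker(\ff_\Q)$ is shown to have $(\Z/2\Z)^\infty$ as a \emph{quotient}, and Ielo \cite{Iel26} has since improved the quotient to $\Z^\infty$. To our knowledge, no nontrivial element of finite order in $\CTQ$ was known.

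The purpose of this article is to show that such elements exist.

\subsection{Fundamentals}
\label{sec:fundamentals}

Our main result is the following.

\begin{introthm}
\label{thm:torsion}
The group $\CTQ$ has a direct factor isomorphic to $(\Z/2\Z)^\infty$. This factor is generated by strongly invertible ribbon knots, so it is contained in $\Ker(\ff_\Q)$. The same knots generate such a factor in the topological version of $\CTQ$.
\end{introthm}

The proof has a constructive half and an obstructive half. The \emph{double} $\rr(K)$ of a knot $K$ is the knot $K\# r(K)$ with the strong inversion which exchanges the summands (see {\sc\S}\ref{sec:doubles}). Boyle and Issa \cite{BI22} proved that $\rr:\C\to\CT$ is injective, so in $\CT$ the double remembers the orientation of $K$. We show that in $\CTQ$ it does not. As a result, positive amphichirality becomes a source of torsion.

\begin{introthm}
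\label{thm:doubles}
For every knot $K$, the doubles $\rr(K)$ and $\rr(r(K))$ represent the same element of $\CTQ$. If $K$ is positive amphichiral, then this element has order at most two.
\end{introthm}

The earlier obstructions cannot show that these elements are nontrivial. The Alexander polynomial of a double is a square, so the equivariant Fox--Milnor condition of \cite[Theorem~B]{DPS24} is satisfied, and the integer-valued homomorphisms of \cite{Iel26} vanish on torsion. We need a full theory of equivariant algebraic $\Q$-concordance, which is what the fourth problem in \cite[{\sc\S}1.3]{DPS24} asks for. We build it from the equivariant Blanchfield pairings of Miller and Powell \cite{MP23} and the symmetric structures of Di Prisa \cite{DP24}, using the passage to large complexity introduced by Cochran and Orr \cite{CO93} and developed by Cha \cite{Cha07}.

\begin{introthm}
\label{thm:algebraic}
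The Alexander module, with its duality pairing and its involution, defines a surjective homomorphism $\alpha:\CTQ\to\ACQ$ onto an equivariant algebraic $\Q$-concordance group, and
$$\ACQ\cong\Z^\infty\oplus(\Z/2\Z)^\infty\oplus(\Z/4\Z)^\infty .$$
\end{introthm}

It remains to find positive amphichiral knots whose doubles are detected by $\alpha$. An amphichiral \emph{involution} is of no use here, since strongly positive amphichiral knots are algebraically slice by a theorem of Long \cite{Lon84}. We use a symmetry of order four instead. For each odd prime $\ell$, we construct a positive amphichiral knot $K_\ell$ with
$$\Delta_{K_\ell}(t)=1+4\ell^2(t-2+t^{-1})^2 ,$$
and we show that $\Delta_{K_\ell}(t^n)$ is irreducible for every $n\geq 1$. The doubles $\rr(K_\ell)$ are the knots of Theorem~\ref{thm:torsion}. Alexander polynomials of amphichiral knots were studied by Hartley \cite{Har80}, and Ermotti, Quach Hongler, and Weber \cite{EHW12} found a positive amphichiral knot whose polynomial does not factor as it must in the negative amphichiral case. Their example suggested our construction.

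\subsection{Applications}
\label{sec:applications}

The \emph{equivariant $4$-genus} $\widetilde{g_4}$ of a strongly invertible knot is the least genus of an orientable surface in $B^4$ which bounds the knot and is invariant under an involution extending $\rho$. The third problem in \cite[{\sc\S}1.3]{DPS24} asks whether $\widetilde{g_4}$ is unbounded on equivariant $\Q$-slice knots. The same tools, together with the genus bound of \cite{MP23}, answer this question even among slice knots.

\begin{introthm}
\label{thm:genus}
For every $n\geq1$, there is a strongly invertible knot which is ribbon and equivariant $\Q$-slice, and which has $\widetilde{g_4}\geq n/2$.
\end{introthm}

\subsection{Open Problems}

We do not settle the torsion question for $\CQ$ itself, because all of our elements of order two are slice once the involution is forgotten. However, the knots $K_\ell$ are not $\Q$-slice, and they satisfy $2[K_\ell]=[K_\ell]-[r(K_\ell)]$ in $\C$. A positive answer to the following problem would therefore settle it.

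\begin{introprob}
Is there a positive amphichiral knot which is $\Q$-concordant to its reverse but is not $\Q$-slice?
\end{introprob}

The next two problems ask how much of the torsion in Theorem~\ref{thm:algebraic} is geometric.

\begin{introprob}
Does $\CTQ$ have an element of order four?
\end{introprob}

\begin{introprob}
If $(K,\rho)$ has finite order in $\CTQ$, must $\Delta_K(t)$ be a square?
\end{introprob}

\subsection*{Organization}
The constructions are in {\sc\S}\ref{sec:constructions}. We recall the definitions in {\sc\S}\ref{sec:doubles}, prove Theorem~\ref{thm:doubles} in {\sc\S}\ref{sec:direction}, and build the knots $K_\ell$ in {\sc\S}\ref{sec:knots}. In {\sc\S}\ref{sec:algebra}, we define $\ACQ$ and $\alpha$. Theorems~\ref{thm:torsion}, \ref{thm:algebraic}, and \ref{thm:genus} are proved in {\sc\S}\ref{sec:proofs}.

\section{Doubles and Positive Amphichiral Knots}
\label{sec:constructions}

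\subsection{Directions, Q-Concordances, and Doubles}
\label{sec:doubles}

Let $(K,\rho)$ be a strongly invertible knot. The circle $\Fix(\rho)$ meets $K$ in two points, which divide it into two \emph{half-axes}. A \emph{direction} is a choice of an oriented half-axis $h$, and the triple $(K,\rho,h)$ is a \emph{DSI knot}. We write $-h$ for $h$ with the opposite orientation. The equivariant connected sum $\esum$ joins two DSI knots at fixed points, in such a way that the chosen half-axes are concatenated.

\begin{defn}[{\cite[{\sc\S}2.3]{DPS24}}]
\label{defn:concordance}
An \emph{equivariant $\Q$-concordance} from $(K_0,\rho_0,h_0)$ to $(K_1,\rho_1,h_1)$ is a triple $(W,A,\rho_W)$ with the following properties:
\begin{enumerate}
\item $W$ is a smooth $\Q$-homology cobordism from $S^3$ to $S^3$;
\item $A\subset W$ is a smooth annulus from $K_0$ to $K_1$;
\item $\rho_W$ is a smooth involution of $(W,A)$ which restricts to $\rho_0$ and $\rho_1$;
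\item when the fixed surface of $\rho_W$ is cut along $A$, the half-axes $h_0$ and $h_1$ lie on the same boundary component, with compatible orientations.
\end{enumerate}
\end{defn}

We write $\sim_\Q$ for the resulting equivalence relation. Its classes form the group $\CTQ$ under $\esum$, and the inverse of $(K,\rho,h)$ is $(\overline K,\rho,-h)$. A knot representing the identity is \emph{equivariant $\Q$-slice}: it bounds an invariant disk in a $\Q$-homology $4$-ball with an involution. In the topological version, $W$ is a topological manifold, $A$ is locally flat, and $\rho_W$ is locally linear.

\begin{rem}
The involution $\rho_W$ may have isolated fixed points. This already happens for the involutions of the Kawauchi manifold in \cite[Theorem~A]{DPS24}. In the concordances built below, the cut surface in (4) is an annulus, and our obstruction does not use (4) at all. Thus nothing depends on how one reads (4) for nonorientable surfaces.
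\end{rem}

To form the double $\rr(K)$ of an oriented knot $K$, place $K$ on one side of the axis of a $\pi$-rotation $\rho$, and join it to $\rho(K)$ by an invariant band $B$. The chosen half-axis is $h=B\cap\Fix(\rho)$, oriented parallel to the side of $B$ which lies on $K$. The orientation of $K$ is used only in this last step. Hence
\begin{equation}
\label{eq:reverse}
\rr(K)=(L,\rho,h)\quad\Longrightarrow\quad \rr(r(K))=(L,\rho,-h).
\end{equation}
The map $\rr:\C\to\CT$ is an injective homomorphism \cite[{\sc\S}2]{BI22}, and its image is a direct factor of $\CT$ \cite[Corollary~1.16]{DP24}. Since this factor is abelian, doubles are central in $\CT$, and therefore in $\CTQ$.

\subsection{Reversing a Double}
\label{sec:direction}

The next construction is a logarithmic transformation of multiplicity two along the boundary torus of a neighborhood of the knot (compare \cite[{\sc\S}8.3]{GS99}). It does not change the knot or its involution, but it does change the way the half-axes at the two ends are connected.

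\begin{prop}
\label{prop:direction}
Let $(K,\rho,h)$ be a DSI knot, and let $h'$ be the other half-axis, with either orientation. Then $(K,\rho,h)\sim_\Q(K,\rho,h')$. Consequently, $(K,\rho,h)\sim_\Q(K,\rho,-h)$.
\end{prop}

\begin{proof}
Choose an invariant tubular neighborhood $\nu\cong D^2\times S^1$ of $K$ on which $\rho(w,z)=(\overline w,\overline z)$. Identify $\partial\nu$ with $T=\R^2/\Z^2$ in the obvious way, so that $\rho|_T=-\id$. Using an invariant collar, write
$$S^3=X\cup (T\times[0,1])\cup\nu ,$$
where $X$ is the knot exterior. Let $T_2\subset T$ be the group of the four fixed points. Translation by any $v\in T_2$ extends to a diffeomorphism $\theta_v(w,z)=(\pm w,\pm z)$ of $\nu$, which commutes with $\rho$ and preserves $K$.

The fixed set in $\nu$ consists of two diameters of meridional disks. Each of them has one radius in $h$ and one radius in $h'$. Suppose that $h$ passes first through $p\in T_2$ and then through $q\in T_2$. Then $h'$ meets $T$ in $p+m$ and $q+m$, where $m=(\tfrac12,0)$. Fix
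$$v\in\{m,\ m+p+q\}.$$
In both cases, $v$ is nonzero and translation by $v$ exchanges the sets $\{p,q\}$ and $\{p+m,q+m\}$.

\smallskip\noindent\emph{Step 1: the cobordism.} Let
$$N=(T\times D^2)\big/\,(x,\zeta)\sim(x+v,-\zeta).$$
This is an oriented smooth $4$-manifold. Since $-v=v$, the formula $[x,\zeta]\mapsto[-x,\zeta]$ defines an involution of $N$. Away from the origin, the map $N\to D^2$, $[x,\zeta]\mapsto\zeta^2$, is a flat $T$-bundle whose holonomy is translation by $v$.

Regard the base $D^2$ as a square $[0,1]\times I$. Trivialize the bundle over the union of the left, bottom, and right sides. Extend the trivialization from the upper left corner along the top side. At the upper right corner, the two trivializations differ by $v$. The involution is $-\id$ on the fibers in each of them. Attach $X\times I$ to $N$ over the left side and $\nu\times I$ over the right side, and put
$$W=(X\times I)\cup N\cup(\nu\times I),\qquad A=K\times I\subset\nu\times I .$$
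The three involutions fit together to give an involution $\rho_W$ of $(W,A)$. The bottom boundary is $(S^3,K,\rho)$. The top boundary is obtained from it by regluing $\nu$ along translation by $v$. We identify the top boundary with $(S^3,K,\rho)$, using $\theta_v$ on $\nu$ and the identity elsewhere.

\smallskip\noindent\emph{Step 2: the homology.} The manifold $N$ deformation retracts onto the torus $T/\langle v\rangle$, and a regular fiber double covers this torus. So the inclusion of a regular fiber in $N$ is a $\Q$-homology equivalence. Comparing Mayer--Vietoris sequences, we see that the inclusion of either end in $W$ is a $\Q$-homology equivalence.

\smallskip\noindent\emph{Step 3: the fixed surface.} A point $[x,\zeta]\in N$ is fixed if $2x=0$, or if $\zeta=0$ and $2x=v$. The second case gives two isolated points. The first gives two disks $D_p$ and $D_q$, the images of $\{p\}\times D^2$ and $\{q\}\times D^2$. Each is a branched double cover of the square. Over the left side, $D_p$ consists of the two arcs $\{p,p+v\}\times I$, and $D_q$ consists of $\{q,q+v\}\times I$.

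The fixed set in $X\times I$ consists of the strips $(h\cap X)\times I$ and $(h'\cap X)\times I$, each of which joins $D_p$ to $D_q$. After cutting along $A$, the fixed set in $\nu\times I$ consists of four strips of the form $(\text{radius})\times I$. These are collars attached to $D_p$ and $D_q$, so the cut surface is a union of two disks joined by two strips. Give $D_p$ the orientation pulled back from the square, and give $D_q$ the opposite one. These orientations extend across both strips. Hence the cut surface is an annulus.

Now follow its boundary, starting along $h$ at the bottom, through $p$ and then $q$. We reach $K$ and go up along $A$, on the edge of the strip swept out by the radius to $q$. At the top this radius is glued to the point $q+v$, so we continue along $h'$ through $q+v$ and then $p+v$. There we meet the radius to $p$, descend along $A$, and return to the starting point. Thus condition (4) holds if $h'$ is oriented from $p+v$ to $q+v$.

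For $v=m$, this is the orientation from $p+m$ to $q+m$. For $v=m+p+q$, it is the opposite one. This proves the first statement, and the second follows by applying the first to both $h$ and $-h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:doubles}]
By \eqref{eq:reverse} and Proposition~\ref{prop:direction}, we have $\rr(K)\sim_\Q\rr(r(K))$. If $K$ is positive amphichiral, then $K\#r(K)$ is isotopic to $K\#r(\overline K)$, which is ribbon. Since $\rr$ is a homomorphism, the following equalities hold in $\CTQ$:
$$[\rr(K)]^2=[\rr(K)]\,[\rr(r(K))]=[\rr(K\#r(K))]=1. \qedhere$$
\end{proof}

\subsection{A Construction for Positive Amphichiral Knots}
\label{sec:knots}

\begin{prop}
\label{prop:knots}
For every integer $\ell$, there is a positive amphichiral knot $K_\ell$ with
$$\Delta_{K_\ell}(t)=1+4\ell^2(t-2+t^{-1})^2 .$$
\end{prop}

\begin{proof}
Write $S^3=(\mathbb C\times\R)\cup\{\infty\}$ and let $\delta(z,y)=(iz,-y)$. This is an orientation-reversing diffeomorphism of order four, and it generates a free action on the complement of the axis $\{z=0\}\cup\{\infty\}$. It preserves the unit disk in $\mathbb C\times\{0\}$, with its orientation.

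Inside the sector $\{|\arg z|<\pi/4\}\times\R$, attach two interlaced bands to this disk. Choose them so that their cores, closed up in the sector, are curves $a_0,b_0$ with Seifert matrix
$$M=\begin{pmatrix}0&1\\0&\ell\end{pmatrix}.$$
Attach also the images of these bands under $\delta$, $\delta^2$, and $\delta^3$, and put $a_j=\delta^ja_0$ and $b_j=\delta^jb_0$ for $j\in\Z/4\Z$. Curves in different sectors have linking number zero.

Choose an arc from the band of $a_0$ to the band of $a_1$, whose interior misses the surface and the axis. By general position, we may assume that the arc is disjoint from its other three images under $\delta$. Push a tongue of the first band along the arc and clasp it once around the second band, so that $\lk(a_0,a_1)=1$ and the other entries of the Seifert matrix are unchanged. Perform the three images of this move at the same time. The result is a $\delta$-invariant oriented surface $\Sigma$ of genus four with connected boundary $K_\ell$. As $\delta$ preserves the orientation of $\Sigma$, the knot $K_\ell$ is positive amphichiral.

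The map $\delta$ reverses both the orientation of $S^3$ and the normal direction of $\Sigma$. Hence the Seifert form satisfies $V(\delta x,\delta y)=-V(y,x)$. In the basis $a_0,b_0,\dots,a_3,b_3$, it follows that
$$V=\begin{pmatrix}M&C&0&-C\\ C&-M^T&-C&0\\0&-C&M&C\\-C&0&C&-M^T\end{pmatrix},\qquad C=\begin{pmatrix}1&0\\0&0\end{pmatrix}.$$
Splitting into the eigenspaces of $\delta^2$ shows that $V$ is congruent over $\Q$ to twice the block sum
$$M\ \oplus\ (-M^T)\ \oplus\ \begin{pmatrix}M&2C\\2C&-M^T\end{pmatrix}.$$
Each of the first two blocks contributes a factor $t$ to $\det(tV-V^T)$. The last one contributes
$$\det\begin{pmatrix}0&t&2(t-1)&0\\-1&\ell(t-1)&0&0\\2(t-1)&0&0&1\\0&0&-t&-\ell(t-1)\end{pmatrix}=t^2+4\ell^2(t-1)^4 .$$
Normalizing gives the stated polynomial.
\end{proof}

\begin{lem}
\label{lem:irreducible}
If $\ell$ is an odd prime, then $\Delta_{K_\ell}(t^n)$ is irreducible over $\Q$ for every $n\geq1$.
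\end{lem}

\begin{proof}
Let $t$ be a root of $\Delta_{K_\ell}$ and put $u=t+t^{-1}$. Then $u=2\pm i/(2\ell)$, so $F=\Q(u)$ is the field $\Q(i)$. We have $4\ell^2(u^2-4)=-1\pm8\ell i$. The norm $64\ell^2+1$ of this number is not a square, so $u^2-4$ is not a square in $F$. Hence $E=\Q(t)$ has degree four, which settles the case $n=1$.

Let $\mathfrak p$ be a prime of $F$ above $\ell$. It is unramified, so $u$ has valuation $-1$ at $\mathfrak p$. By its Newton polygon, $x^2-ux+1$ has a root in $F_{\mathfrak p}$ of valuation $1$. Therefore $E$ has a $\Z$-valued valuation for which $t$ has valuation $1$. The polynomial $x^n-t$ is then irreducible over $E$ by Eisenstein's criterion, and a root of $\Delta_{K_\ell}(t^n)$ has degree $4n$ over $\Q$.
\end{proof}

In particular, $K_\ell$ fails the rational Fox--Milnor condition of \cite{CFHH13}, so it is not $\Q$-slice.

\section{Equivariant Algebraic Q-Concordance}
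\label{sec:algebra}

\subsection{Dihedral Forms}
\label{sec:forms}

We write $W(F)$ for the Witt group of symmetric bilinear forms over a field $F$, and we refer to \cite{Lam05} for its standard properties.

\begin{defn}
A \emph{dihedral form} $(H,\omega,t,\rho)$ consists of a finite-dimensional $\Q$-vector space $H$, a nonsingular skew-symmetric form $\omega$, an isometry $t$ for which $t^2-1$ is invertible, and a linear involution $\rho$ such that
$$\rho t\rho=t^{-1}\qquad\text{and}\qquad\omega(\rho x,\rho y)=-\omega(x,y).$$
It is \emph{metabolic} if it has a Lagrangian invariant under $t$ and $\rho$. We denote by $\W$ the Witt group of dihedral forms modulo metabolic ones.
\end{defn}

Put $u=t+t^{-1}$. For a monic irreducible polynomial $D\in\Q[u]$ other than $u\pm2$, let
$$F_D=\Q[u]/(D),\qquad E_D=\Q[t^{\pm1}]/(D(t+t^{-1})).$$
Then $E_D=F_D[\sqrt{u^2-4}\,]$ is either a quadratic extension of $F_D$ or the product $F_D\times F_D$. It has the involution $\overline t=t^{-1}$. For $a\in F_D^\times$, we obtain a dihedral form $\langle a\rangle$ by setting
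\begin{equation}
\label{eq:model}
H=E_D,\qquad\rho(x)=\overline x,\qquad\omega(x,y)=\frac12\Tr_{E_D/\Q}\Big(\frac{a\,\overline xy}{t-t^{-1}}\Big).
\end{equation}

The following lemma is a version of the description in \cite[{\sc\S}6]{DP24}.

\begin{lem}
\label{lem:decomposition}
There is an isomorphism $\W\cong\bigoplus_DW(F_D)$. If $H$ is annihilated by $D(u)$, then its class is that of the symmetric $F_D$-bilinear form $\beta$ on $H^+=\Ker(\rho-1)$ determined by
$$\Tr_{F_D/\Q}\beta(x,y)=\omega\big(x,(t-t^{-1})y\big).$$
Such an $H$ is an orthogonal sum of forms \eqref{eq:model}. It has a nonzero isotropic subspace invariant under $t$ and $\rho$ if and only if $\beta$ is isotropic.
\end{lem}

\begin{proof}
The eigenspaces $H^\pm$ of $\rho$ are isotropic, and $t-t^{-1}$ maps $H^+$ isomorphically onto $H^-$. Hence $b(x,y)=\omega(x,(t-t^{-1})y)$ is a nonsingular form on $H^+$. It is symmetric because $t$ is an isometry, and $u$ acts on it as a self-adjoint operator. We have $2t=u+(t-t^{-1})$ and $(t-t^{-1})^2=u^2-4$. So the triple $(H^+,b,u)$ determines the dihedral form, and every such triple with $u^2-4$ invertible occurs.

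The subspaces invariant under $t$ and $\rho$ are exactly those of the form $P\oplus(t-t^{-1})P$, where $P\subset H^+$ is $u$-invariant. Such a subspace is isotropic for $\omega$ precisely when $P$ is isotropic for $b$. Therefore $\W$ is the Witt group of the triples $(H^+,b,u)$.

A triple is the orthogonal sum of its primary components. Suppose that a component is annihilated by $D^k$ with $k\geq2$. Then the image $P$ of $D^{k-1}$ is isotropic, and the Witt equivalent triple $P^\perp/P$ is annihilated by $D^{k-1}$. So we may assume that $k=1$, and then $b$ is the trace of a unique $F_D$-bilinear form $\beta$. The usual d\'evissage now gives the isomorphism. Finally, $\beta$ can be diagonalized, and the form \eqref{eq:model} has $\beta(x,y)=axy$.
\end{proof}

\subsection{Changing the Complexity}
\label{sec:complexity}

Let $n\geq1$ and let $s$ be a variable with $s^n=t$. Given a dihedral form $H$, define a dihedral form $\iota_nH$, with $s$ in the role of $t$, by
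$$\iota_nH=\Q[s^{\pm1}]\otimes_{\Q[t^{\pm1}]}H=\bigoplus_{j=0}^{n-1}s^jH,\qquad \rho(s^jx)=s^{-j}\rho(x).$$
The summands $s^jH$ are declared to be orthogonal, and each carries the form $\omega$. This gives endomorphisms $\iota_n$ of $\W$ with $\iota_m\iota_n=\iota_{mn}$. Hence $\N=\bigcup_n\Ker(\iota_n)$ is a subgroup, and we put $\W_\Q=\W/\N$.

For any integer $k$, multiplication by $s^k$ is an isometry of $\iota_2H$ which conjugates $\rho$ to $s^{2k}\rho=t^k\rho$. Thus
\begin{equation}
\label{eq:lift}
\iota_2(H,\omega,t,t^k\rho)\cong\iota_2(H,\omega,t,\rho).
\end{equation}

Let $T_n$ be the polynomial with $T_n(s+s^{-1})=s^n+s^{-n}$, and put $u'=s+s^{-1}$. Define
$$F_D^{(n)}=\Q[u']/(D(T_n(u'))),\qquad E_D^{(n)}=E_D[s]/(s^n-t).$$
Both algebras are products of number fields, and $F_D^{(n)}$ is the subalgebra of $E_D^{(n)}$ fixed by $s\mapsto s^{-1}$. Since $t-t^{-1}$ is a unit which changes sign under this involution, we have
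\begin{equation}
\label{eq:tensor}
E_D^{(n)}=F_D^{(n)}\otimes_{F_D}E_D .
\end{equation}

\begin{lem}
\label{lem:basechange}
An element $x=(x_D)\in\bigoplus_DW(F_D)$ lies in $\Ker(\iota_n)$ if and only if each $x_D$ becomes hyperbolic over every field factor of $F_D^{(n)}$. In particular,
$$\W_\Q=\bigoplus_DW(F_D)/\N_D,\qquad\text{where }\ \N_D=\N\cap W(F_D).$$
\end{lem}

\begin{proof}
The trace from $E_D^{(n)}$ to $E_D$ sends $1$ to $n$, and it sends $s^j$ to $0$ when $0<|j|<n$. So if $H=\langle a\rangle$ is as in \eqref{eq:model}, then $\iota_nH$ is $E_D^{(n)}$ with the form
$$\frac1{2n}\Tr_{E_D^{(n)}/\Q}\Big(\frac{a\,\overline xy}{t-t^{-1}}\Big).$$
In other words, $\iota_n\langle a\rangle=\langle ac\rangle$, where $c=(s-s^{-1})/(n(t-t^{-1}))$ is a unit of $F_D^{(n)}$ which does not depend on $a$. Thus $\iota_n$ acts on $W(F_D)$ by extending scalars to each field factor of $F_D^{(n)}$ and then rescaling. Rescaling is an automorphism of the Witt group of a field. For different $D$, the polynomials $D(T_n(u'))$ are coprime, so the images lie in different summands of $\W$.
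\end{proof}

\subsection{The Equivariant Algebraic Q-Concordance Group}
\label{sec:alpha}

We use the following theorem of Milnor \cite{Mil68}. Let $V$ be a compact oriented $m$-manifold, and let $\widetilde V$ be an infinite cyclic cover with finite-dimensional rational homology. Then $(\widetilde V,\partial\widetilde V)$ satisfies Poincar\'e--Lefschetz duality over $\Q$ in formal dimension $m-1$. The fundamental class is a lift of a hypersurface dual to the cover. The finiteness hypothesis holds whenever $V$ has the $\Q$-homology of a circle.

Let $(K,\rho,h)$ be a DSI knot with exterior $X$. Orient $K$, and let $t$ be the corresponding deck transformation of the infinite cyclic cover $\widetilde X$. Milnor duality gives a nonsingular skew-symmetric form $\omega$ on the Alexander module $H=H_1(\widetilde X;\Q)$. It is obtained from the rational Blanchfield pairing by composing with a linear functional \cite[Appendix~A]{Lit84}. The map $t^2-1$ is invertible because $\Delta_K(\pm1)\neq0$.

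Let $\widetilde\rho$ be a lift of $\rho$ which fixes a lift of $h\cap X$. It is an involution, it conjugates $t$ to $t^{-1}$, and it is well defined up to conjugation by powers of $t$. It preserves the orientation of $\widetilde X$ and exchanges the two ends, so it reverses the fundamental class. Therefore
$$\B(K,\rho,h)=(H,\omega,t,\widetilde\rho_*)$$
is a dihedral form. The map $\widetilde\rho_*$ identifies the forms obtained from the two orientations of $K$. This is the equivariant Blanchfield pairing of \cite{MP23} in a different guise.

Passing to the inverse DSI knot changes the sign of $\omega$. The exterior of an equivariant connected sum is the union of the two exteriors along an invariant meridional annulus, and the chosen half-axis crosses this annulus. By Mayer--Vietoris, $\B$ takes $\esum$ to the orthogonal sum.

\begin{prop}
\label{prop:invariance}
If two DSI knots are equivariantly $\Q$-concordant, smoothly or topologically, then their forms $\B$ have the same class in $\W_\Q$.
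\end{prop}

\begin{proof}
The argument refines the proof of \cite[Theorem~B]{DPS24}. Let $(W,A,\rho_W)$ be a concordance between knots with exteriors $X_0,X_1$ and forms $\B_0,\B_1$. Orient the knots compatibly with $A$, and let $V$ be the exterior of $A$. The inclusions $X_i\to V$ are $\Q$-homology equivalences. Hence $H_1(V;\Z)/\text{torsion}\cong\Z$, and the meridians of both knots represent the same integer, which we may take to be $n>0$. Let $\widetilde V$ be the associated infinite cyclic cover, with deck transformation $s$.

The boundary $\partial V$ is the union of $X_0$ and $X_1$ along their boundary tori. The gluing matches the meridians. It also matches the longitudes, since they are the slopes which vanish in $H_1(V;\Q)$. So $\partial\widetilde V$ consists of $n$ copies of the infinite cyclic cover of $X_0\cup X_1$, cyclically permuted by $s$. As a module with a skew-symmetric form,
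$$H_1(\partial\widetilde V;\Q)\cong\iota_n(-\B_0)\oplus\iota_n\B_1 .$$
By Milnor duality in formal dimension three, the kernel $P$ of $H_1(\partial\widetilde V;\Q)\to H_1(\widetilde V;\Q)$ is a Lagrangian. It is invariant under $s$.

The inclusion $V\subset W\setminus A$ is a homotopy equivalence, so $P$ can also be computed from the inclusions $S^3\setminus K_i\subset W\setminus A$, which are equivariant. The involution $\rho_W$ reverses meridians. It therefore lifts to a map of the cover of $W\setminus A$ which conjugates $s$ to $s^{-1}$. On the summand $\iota_n\B_i$, this lift acts as $s^{k_i}\rho$ for some integer $k_i$, and it preserves $P$. Thus $\iota_n\B_0$ and $\iota_n\B_1$ have the same class in $\W$, once their involutions are replaced by $s^{k_0}\rho$ and $s^{k_1}\rho$. Applying $\iota_2$ and using \eqref{eq:lift}, we get $\iota_{2n}[\B_0]=\iota_{2n}[\B_1]$.
\end{proof}

\begin{defn}
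\label{defn:alpha}
Let $\alpha:\CTQ\to\W_\Q$ be the homomorphism induced by $\B$. Its image $\ACQ$ is the \emph{equivariant algebraic $\Q$-concordance group}.
\end{defn}

The effect of $\alpha$ on doubles is easy to describe.

\begin{lem}
\label{lem:double}
Suppose that $\Delta_K(t)$ is a rational multiple of $D(t+t^{-1})$, where $D$ is as in {\sc\S}\ref{sec:forms}, and that $\Delta_K(t^n)$ is irreducible for every $n\geq 1$. Then $\alpha(\rr(K))$ is a nonzero element of the summand $W(F_D)/\N_D$.
\end{lem}

\begin{proof}
The algebra $E_D$ is a field, and the Alexander module $H_K$ of $K$ is isomorphic to it. Any nonsingular skew-symmetric form on $E_D$ for which $t$ is an isometry is given by the formula for $\omega$ in \eqref{eq:model}, for some $a\in F_D^\times$.

The exterior of $\rr(K)$ is the union of two copies of the exterior of $K$ along a meridional annulus, and $\rho$ exchanges them. So the Alexander module of $\rr(K)$ is the orthogonal sum $H_K\oplus\rho H_K$, and $x\mapsto x+\rho x$ identifies $H_K$ with $H^+$. Under this identification,
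$$\omega\big(x+\rho x,\,(t-t^{-1})(y+\rho y)\big)=2\,\omega\big(x,(t-t^{-1})y\big)=\Tr_{E_D/\Q}(a\,\overline xy).$$
Hence $\beta(x,y)=a\Tr_{E_D/F_D}(\overline xy)$, which is a multiple of the norm form of $E_D$ over $F_D$.

By hypothesis, $E_D^{(n)}$ is a field for every $n$, and so is its subalgebra $F_D^{(n)}$. By \eqref{eq:tensor}, the extension of $\beta$ to $F_D^{(n)}$ is a multiple of the norm form of the field extension $E_D^{(n)}/F_D^{(n)}$. This form is anisotropic, so Lemma~\ref{lem:basechange} shows that $\beta\notin\N_D$.
\end{proof}

\section{Proofs of Theorems \ref{thm:torsion}, \ref{thm:algebraic}, and \ref{thm:genus}}
\label{sec:proofs}

\subsection{Elements of Order Two}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
For each odd prime $\ell$, let $L_\ell=\rr(K_\ell)$, where $K_\ell$ is the knot of Proposition~\ref{prop:knots}. The underlying knot $K_\ell\#r(K_\ell)$ is ribbon, since $K_\ell$ is positive amphichiral. The class of $L_\ell$ is central in $\CTQ$, and its square is trivial by Theorem~\ref{thm:doubles}. So there is a homomorphism with central image
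$$j:\bigoplus_\ell\Z/2\Z\longrightarrow\CTQ,\qquad e_\ell\longmapsto[L_\ell].$$

Let $D_\ell=(u-2)^2+1/(4\ell^2)$. By Lemmas~\ref{lem:irreducible} and \ref{lem:double}, the element $\alpha(L_\ell)$ is nonzero and lies in the summand $W(F_{D_\ell})/\N_{D_\ell}$ of $\W_\Q$. Since $-1$ is a square in $F_{D_\ell}=\Q(i)$, this summand is a vector space over $\Z/2\Z$. Choose a linear functional on it which takes the value $1$ on $\alpha(L_\ell)$. The polynomials $D_\ell$ are distinct, so these functionals assemble into a homomorphism
$$\theta:\W_\Q\longrightarrow\bigoplus_\ell\Z/2\Z\qquad\text{with}\qquad\theta\circ\alpha\circ j=\id .$$
Hence $j$ is injective and $\CTQ=\operatorname{Im}(j)\times\Ker(\theta\circ\alpha)$. Proposition~\ref{prop:invariance} also holds in the topological category, so the same splitting applies there.
\end{proof}

\subsection{The Structure of the Algebraic Group}

Call a real embedding of $F_D$ \emph{admissible} if it sends $u$ to a number greater than $-2$. Taking signatures at all admissible embeddings of all the fields $F_D$ defines a homomorphism $\sigma$ from $\W$ to a direct sum of copies of $\Z$. The embeddings with $|u|<2$ correspond to the classical signature jumps. Those with $u>2$ correspond to the equivariant jumps of Di Prisa \cite{DP24}, whose invariance under $\sim_\Q$ is due to Ielo \cite{Iel26}.

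\begin{prop}
\label{prop:exponent}
The homomorphism $\sigma$ vanishes on $\N$. If $\sigma(x)=0$, then $4x\in\N$.
\end{prop}

\begin{proof}
For a real number $u>-2$, the equation $T_n(u')=u$ has a real solution for every $n$. So an admissible embedding of $F_D$ extends to a real embedding of a factor of $F_D^{(n)}$. The first statement now follows from Lemma~\ref{lem:basechange}.

For the second, we may assume that $x\in W(F)$, where $F=F_D$. Let $n=2^k$ with $k\geq1$, and let $F'$ be a field factor of $F_D^{(n)}$. By the Hasse--Minkowski theorem, it suffices to show that, for $k$ large, $4x$ is hyperbolic over every completion of every such $F'$.

There is nothing to check at the complex places. Since $T_n=T_{n/2}^2-2$, a real embedding of $F'$ restricts to an admissible embedding of $F$, so $x$ is hyperbolic there. For the finite places, we use the following facts about the Witt ring of a finite extension of $\Q_p$, see \cite[Chapters~VI and~XI]{Lam05}. The cube of the ideal of even-rank forms is zero, so $4x=0$ whenever $x$ has even rank. Moreover, the whole Witt group is annihilated by $4$, unless $p=2$ and the field has odd degree over $\Q_2$.

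We may therefore assume that $x$ has odd rank, and we must rule out $2$-adic completions of odd degree. As $\sigma(x)=0$, the field $F$ has no admissible embedding. In particular, $t$ is not a root of unity.

Suppose that a completion $F'_w$ has odd degree over $\Q_2$, and let $F_v$ be the completion of $F$ below it. The field $F'_w=F_v(u')$ is obtained from $F_v$ by adjoining $k$ successive square roots, because $T_2(u')=u'^2-2$. Hence $F'_w=F_v$. By \eqref{eq:tensor}, it follows that $t$ is a $2^k$-th power in the $2$-adic field $F_v(t)$. In a $2$-adic field, an element which is a $2^k$-th power for every $k$ is a root of unity. Since $F$ has only finitely many $2$-adic places, this situation cannot occur when $k$ is large.
\end{proof}

\begin{rem}
The group $\W$ itself has elements of order eight, such as $\langle1\rangle\in W(\Q(\sqrt{-7}))$. Proposition~\ref{prop:exponent} shows that they lose this order in $\W_\Q$.
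\end{rem}

We use the theorem of Sakai \cite{Sak83} that the Alexander polynomial of any knot is also that of a strongly invertible knot. If such a polynomial is a rational multiple of $D(t+t^{-1})$ with $D$ irreducible, then the associated form $\B$ has rank one over $F_D$, by counting dimensions.

\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
The homomorphism $\alpha$ was constructed in {\sc\S}\ref{sec:alpha}. By Proposition~\ref{prop:exponent}, the countable abelian group $\ACQ$ is an extension of a free abelian group by a group annihilated by $4$. Such an extension splits, and an abelian group of bounded exponent is a direct sum of cyclic groups. Hence
$$\ACQ\cong\Z^a\oplus(\Z/2\Z)^b\oplus(\Z/4\Z)^c ,$$
and we must show that $a$, $b$, and $c$ are infinite.

For $m\geq1$, a strongly invertible knot with Alexander polynomial $1+m(u-2)$ has signature $\pm1$ at $u=2-1/m$, and all its other signatures vanish. So $a$ is infinite. The proof of Theorem~\ref{thm:torsion} shows that $\alpha\circ j$ is split injective, so $b$ is infinite.

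Finally, let $\ell\equiv3\pmod4$ be a prime, and take a strongly invertible knot with Alexander polynomial $1+\ell(u-2)^2$. Its class is a rank one form $x$ over $F=F_D=\Q(\sqrt{-\ell})$. This field has no real embeddings, so $4x\in\N$. The form $2x$ is hyperbolic over an extension of $F$ only if $-1$ is a square in that extension.

At the prime $\mathfrak p$ of $F$ above $\ell$, the element $u$ has valuation $-1$. As in Lemma~\ref{lem:irreducible}, we may take $t$ to be a uniformizer of $F_{\mathfrak p}$. Then $F_{\mathfrak p}(t^{1/n})$ is totally ramified over $F_{\mathfrak p}$, so its residue field has $\ell$ elements, and $-1$ is not a square in it. One of the factors of $F_D^{(n)}$ embeds in this field. Hence $2x\notin\N$, and $x$ has order four in $\W_\Q$. Different primes $\ell$ give elements in different summands of $\W_\Q$, so $c$ is infinite.
\end{proof}

\subsection{The Equivariant 4-Genus}

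We use the following case of the bound of Miller and Powell \cite[Theorem~1.2]{MP23}. Suppose that the rational Alexander module of $(K,\rho)$ has no nonzero submodule $P$ on which the Blanchfield pairing satisfies $\mathrm{Bl}(x,y)=\mathrm{Bl}(x,\rho y)=0$ for all $x,y\in P$. Then $4\,\widetilde{g_4}(K,\rho)$ is at least the minimal number of generators of this module.

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Let $D=u^2+u-5$. Since $D(2)=1$, there is a strongly invertible knot $(J,\rho)$ with $\Delta_J(t)=D(t+t^{-1})$. Let $h$ and $h'$ be its two half-axes, oriented arbitrarily, and put
$$L=(J,\rho,h)\esum(J,\rho,h')^{-1}.$$
By Proposition~\ref{prop:direction}, $L$ is trivial in $\CTQ$. Its underlying knot is $J\#r(\overline J)$, which is ribbon. So the sum $L^n$ of $n$ copies of $L$ is ribbon and equivariant $\Q$-slice.

Write $\B(J,\rho,h)=\langle a\rangle$ with $a\in F_D^\times$. On an invariant meridian, $\rho$ is a reflection which fixes one point of $h$ and one point of $h'$. Hence the lifts of $\rho$ determined by $h$ and $h'$ differ by an odd power of $t$. Multiplication by $1+t$ carries the fixed space of $\rho$ to that of $t\rho$, and it multiplies $\beta$ by $(1+t)(1+t^{-1})=u+2$. Thus $\B(J,\rho,h')=\langle a(u+2)\rangle$, and $\B(L^n)$ is the sum of $n$ copies of
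$$\langle a,\,-a(u+2)\rangle .$$
At the real root $u=(-1-\sqrt{21})/2$ of $D$, we have $u+2<0$, so this form is definite. It is therefore anisotropic over $F_D$, and the same holds for every other lift of $\rho$.

If $P$ is a submodule as in the bound of Miller and Powell, then $P+\rho P$ is isotropic for $\omega$ and invariant under $t$ and $\rho$. By Lemma~\ref{lem:decomposition}, $P=0$. The Alexander module of $L^n$ is free of rank $2n$ over $E_D$, so $\widetilde{g_4}(L^n)\geq n/2$.
\end{proof}

\begin{thebibliography}{CFHH13}

\bibitem[BI22]{BI22} K. Boyle and A. Issa, \emph{Equivariant 4-genera of strongly invertible and periodic knots}, J. Topol. \textbf{15} (2022), 1635--1674.

\bibitem[CFHH13]{CFHH13} T. D. Cochran, B. D. Franklin, M. Hedden, and P. D. Horn, \emph{Knot concordance and homology cobordism}, Proc. Amer. Math. Soc. \textbf{141} (2013), 2193--2208.

\bibitem[Cha07]{Cha07} J. C. Cha, \emph{The structure of the rational concordance group of knots}, Mem. Amer. Math. Soc. \textbf{189} (2007), no.~885.

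\bibitem[CO93]{CO93} T. D. Cochran and K. E. Orr, \emph{Not all links are concordant to boundary links}, Ann. of Math. (2) \textbf{138} (1993), 519--554.

\bibitem[DP24]{DP24} A. Di Prisa, \emph{Equivariant algebraic concordance of strongly invertible knots}, J. Topol. \textbf{17} (2024), arXiv:2303.11895.

\bibitem[DPL\c{S}26]{DPLS26} A. Di Prisa, J. Lee, and O. \c{S}avk, \emph{Every negative amphichiral knot is rationally slice}, Adv. Math. \textbf{503} (2026), 111267, arXiv:2509.21140.

\bibitem[DP\c{S}24]{DPS24} A. Di Prisa and O. \c{S}avk, \emph{Equivariant $\mathbb{Q}$-sliceness of strongly invertible knots}, arXiv:2412.09322.

\bibitem[EHW12]{EHW12} N. Ermotti, C. V. Quach Hongler, and C. Weber, \emph{On the Kawauchi conjecture about the Conway polynomial of achiral knots}, J. Knot Theory Ramifications \textbf{21} (2012).

\bibitem[Gor78]{Gor78} C. McA. Gordon, \emph{Problems}, Knot theory (Plans-sur-Bex, 1977), Lecture Notes in Math., vol.~685, Springer, 1978.

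\bibitem[GS99]{GS99} R. E. Gompf and A. I. Stipsicz, \emph{4-manifolds and Kirby calculus}, Grad. Stud. Math., vol.~20, Amer. Math. Soc., 1999.

\bibitem[Har80]{Har80} R. Hartley, \emph{Invertible amphicheiral knots}, Math. Ann. \textbf{252} (1980), 103--109.

\bibitem[Iel26]{Iel26} G. E. Ielo, \emph{Equivariant signature jumps on the equivariant $\mathbb{Q}$-concordance group}, arXiv:2612.04652.

\bibitem[Kaw09]{Kaw09} A. Kawauchi, \emph{Rational-slice knots via strongly negative-amphicheiral knots}, Commun. Math. Res. \textbf{25} (2009), 177--192.

\bibitem[Lam05]{Lam05} T. Y. Lam, \emph{Introduction to quadratic forms over fields}, Grad. Stud. Math., vol.~67, Amer. Math. Soc., 2005.

\bibitem[Lee24]{Lee24} J. Lee, \emph{Obstructing two-torsion in the rational knot concordance group}, preprint, 2024.

\bibitem[Lit84]{Lit84} R. A. Litherland, \emph{Cobordism of satellite knots}, Four-manifold theory, Contemp. Math., vol.~35, Amer. Math. Soc., 1984, pp.~327--362.

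\bibitem[Lon84]{Lon84} D. D. Long, \emph{Strongly plus-amphicheiral knots are algebraically slice}, Math. Proc. Cambridge Philos. Soc. \textbf{95} (1984), 309--312.

\bibitem[Mil68]{Mil68} J. W. Milnor, \emph{Infinite cyclic coverings}, Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt, 1968, pp.~115--133.

\bibitem[MP23]{MP23} A. N. Miller and M. Powell, \emph{Strongly invertible knots, equivariant slice genera, and an equivariant algebraic concordance group}, J. Lond. Math. Soc. (2) \textbf{107} (2023), 2025--2053.

\bibitem[Sak83]{Sak83} T. Sakai, \emph{Polynomials of invertible knots}, Math. Ann. \textbf{266} (1983), 229--232.

\bibitem[Sak86]{Sak86} M. Sakuma, \emph{On strongly invertible knots}, Algebraic and topological theories (Kinosaki, 1984), Kinokuniya, 1986, pp.~176--196.

\end{thebibliography}

\end{document}
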